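\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Fact}{Fact}
\newtheorem{Prob}{Problem}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\la{\lambda}
\def\ga{\gamma}
\def\de{\delta}

\title{Chern's conjecture in the Dupin case, without tautness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chern's conjecture predicts that constant scalar curvature forces a closed
minimal hypersurface of a sphere to be isoparametric. For closed embedded
proper Dupin hypersurfaces with constant mean curvature and $g$ principal
curvatures, Miyaoka reached this conclusion for $g=3$, and under further
curvature conditions for $g=4,6$. Tang, Tao and Zhou then removed these
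conditions. Both proofs depend on Thorbergsson's tautness theorem.
We give a short proof for all $g$ which needs neither tautness nor the
homology of the hypersurface. The new step is a mountain pass argument on
the space of curvature spheres. It leads directly to the distance inequality
behind the comparison argument of Tang, Tao and Zhou.\footnote{%
{\it 2020 Mathematics Subject Classification:} 53C40, 53C42.
{\it Keywords:} Dupin hypersurface, isoparametric hypersurface,
constant mean curvature, focal point, mountain pass.}
\end{abstract}

\section{Introduction}

Let a hypersurface $M$ of the unit sphere $S^n$ send out light along its
normal great circles. Each ray focuses at certain times, whose cotangents are
the principal curvatures. If these times are the same for all rays, $M$ is
called {\em isoparametric}. M\"unzner \cite{Mu} showed that they are then
spaced $\pi/g$ apart, where $g$ is the number of distinct principal
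curvatures. Such a hypersurface has constant mean curvature (CMC) and constant
scalar curvature, and a converse is expected.

\smallskip\noindent
{\bf Chern's conjecture} (strong form):
{\em Among closed minimal hypersurfaces of $S^n$, only the isoparametric ones
have constant scalar curvature.}

\smallskip
For its solution when $\dim M=3$, see \cite{PeT}, \cite{dAB}, \cite{Cha}.

We say that $M$ is {\em Dupin} (often called proper Dupin) if the principal
curvatures have constant multiplicities and each has zero derivative in its
own principal directions. As in \cite{M} and \cite{TTZ}, hypersurfaces are
embedded. ``Closed'' means compact, connected and without boundary.
Thorbergsson \cite{Th} proved that a closed Dupin hypersurface is taut, that
its $\Z_2$-Betti numbers add up to $2g$, and that $g\in\{1,2,3,4,6\}$.
Still, it need not even be Lie equivalent to an isoparametric hypersurface
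\cite{MO}, \cite{PT}.

Our aim is a short proof of the following theorem. Cases (i)--(iv) form the
main theorem of Miyaoka \cite{M}, and the statement without extra conditions
is due to Tang, Tao and Zhou \cite{TTZ}.

\begin{Th}\label{tmain}
Every closed CMC Dupin hypersurface of $S^n$ is isoparametric.
In particular, this holds in each of the following cases:
\begin{enumerate}
\item[\textup{(i)}] $g=3$;
\item[\textup{(ii)}] $g=4$ and the scalar curvature is constant;
\item[\textup{(iii)}] $g=4$ and the Lie curvature is constant;
\item[\textup{(iv)}] $g=6$ and the Lie curvatures are constant.
\end{enumerate}
\end{Th}

The Lie curvatures, which are the cross ratios of the principal curvatures,
will play no part below.

Miyaoka treats the four cases one by one, using tautness and, for (iii) and
(iv), Lie sphere geometry. The proof in \cite{TTZ} is uniform and has two
stages. The first establishes a distance inequality for consecutive focal
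points. It starts from tautness and the Betti number $2g$, determines the
intrinsic distance on the complement of the focal set, inverts the normal
exponential map there, and extends the resulting functions to $1$-Lipschitz
functions on $S^n$. The second stage finds two points on one normal geodesic
and compares their principal curvatures.

Our contribution is to replace the whole first stage, Thorbergsson's theorem
included, by one observation: {\em an explicit function on the space of
curvature spheres has no mountain pass, so its local minimum is global}.
A saddle is bypassed along a curvature circle. This device is the
one-dimensional case of the cycles used in \cite{BS} and \cite{Th}, but we
need no result of those papers. The idea of the second stage belongs to
\cite{TTZ}. We prove that stage in full, and it becomes brief because the same
function does the variational work. Apart from Sard's theorem, the proof
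quotes only the two textbook facts in \S\ref{spre}.

By the Codazzi equation, a principal curvature of constant multiplicity at
least two always satisfies the Dupin condition \cite[Chapter 2]{CR}. Hence:

\begin{Cor}
A closed CMC hypersurface of $S^n$ whose principal curvatures have constant
multiplicities, all at least two, is isoparametric.
\end{Cor}

In \S\ref{spre} we fix notation. The distance inequality is proved in
\S\ref{sclosed}, and Theorem \ref{tmain} in \S\ref{scmc}.
We end with two problems in \S\ref{sprob}.

\section{Preliminaries}\label{spre}

Let $M\subset S^n\subset\R^{n+1}$ be a closed Dupin hypersurface with unit
normal $\xi$ and shape operator $A=-d\xi$. For $g=1$ the Dupin condition
already says that $M$ is isoparametric, so let $g\ge2$. Write the distinct
principal curvatures as
$$
\la_j=\cot\theta_j,\qquad 0<\theta_1<\dots<\theta_g<\pi,
$$
with curvature distributions $D_j$ of rank $m_j$, and put
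$H=\sum_{j=1}^g m_j\la_j$. We let $j$ run over $\Z$ by setting
$\theta_{j+g}=\theta_j+\pi$ and $D_{j+g}=D_j$.
The distance on $S^n$ is denoted by $\rho$.

The {\em ray} from $p\in M$ and its {\em focal points} are
$$
\ga_p(t)=\cos t\;p+\sin t\;\xi_p,\qquad f_j(p)=\ga_p(\theta_j(p)).
$$
Note that $f_{j+g}=-f_j$. For fixed $t$, the differential of
$p\mapsto\ga_p(t)$ is
\begin{equation}\label{Pt}
P_t=\cos t\;I-\sin t\;A,\qquad
P_t|_{D_k}=\frac{\sin(\theta_k-t)}{\sin\theta_k}\,I.
\end{equation}
Therefore
\begin{equation}\label{df}
df_j(X)=P_{\theta_j}X+d\theta_j(X)\,\ga_p'(\theta_j),\qquad X\in T_pM,
\end{equation}
where $\ga_p'(\theta_j)$ is orthogonal to $T_pM$. The Dupin condition reads
$d\theta_j|_{D_j}=0$, so $\ker df_j=D_j$.

\begin{Fact}[{\cite[Chapter 2]{CR}}]\label{fleaf}
The distribution $D_j$ is integrable, and its leaf $L_j(p)$ through $p$ is a
whole round $m_j$-sphere. The leaf space $B_j$ is a closed manifold of
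dimension $n-1-m_j$, and the projection $M\to B_j$ is a submersion.
\end{Fact}

This does not involve tautness: the leaves are the components of the fibres of
the constant rank map $f_j$, so they are compact and the foliation is regular.
Both $\theta_j$ and $f_j$ descend to $B_j$, where $f_j$ is an immersion.
They are the radius and the center of the $j$-th curvature sphere.

\begin{Fact}[mountain pass; see {\cite[\S3]{Mi}}]\label{fpass}
Suppose that a Morse function $h$ on a closed connected manifold $B$ has more
than one local minimum. Then it has a critical point of index one with the
following property. In a Morse chart $h=c-x_1^2+x_2^2+\cdots$ at that point,
the two halves $x_1>0$ and $x_1<0$ of the set $\{h<c\}$ belong to different
components of $\{b\in B\mid h(b)<c\}$.
\end{Fact}

Indeed, as the level rises, each local minimum creates a component of the
sublevel set. These components must eventually merge, and only the attachment
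of a $1$-cell can join two of them.

\begin{Rem}\label{rcorner}
If $q\ne r$ lie on one leaf of $D_j$, then $\ga_q$ and $\ga_r$ reach $f_j(q)$
at the same time. Their velocities there differ, since $\ga_q(0)\ne\ga_r(0)$.
We will combine this with the fact that a broken geodesic with a corner is
strictly longer than the distance between its ends.
\end{Rem}

\section{Closed case: distance between focal points}\label{sclosed}

This section makes no assumption on $H$. For $y\in S^n$ define the
{\em arrival time}
$$
h_j^y(p)=\theta_j(p)+\rho(f_j(p),y).
$$
It is the time at which we reach $y$ if we follow $\ga_p$ to its $j$-th focal
point and then head straight for $y$. We regard it as a function on $M$ or on
$B_j$. It is smooth wherever $f_j\ne\pm y$.

\begin{Lem}\label{lcrit}
Let $L\in B_j$ be a leaf with $f_j(L)\ne\pm y$, and put $c=h_j^y(L)$.
\begin{enumerate}
\item[\textup{(1)}] $L$ is a critical point of $h_j^y$ if and only if
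$\ga_q(c)=y$ for some $q\in L$.
\item[\textup{(2)}] For such $q$, identify $T_LB_j$ with
$D_{j+1}\oplus\dots\oplus D_{j+g-1}$ at $q$. The summands are orthogonal for
the Hessian of $h_j^y$, and on $D_k$ the Hessian is a positive multiple of
$(\theta_k(q)-c)\langle\ ,\ \rangle$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $h,\theta,f$ for $h_j^y,\theta_j,f_j$. Near $L$ we have
$0<h-\theta<\pi$ and
$$
\langle y,f\rangle=\cos(h-\theta),\qquad
\ga_p(h)=\cos(h-\theta)\,f+\sin(h-\theta)\,\ga_p'(\theta).
$$
The first identity gives $\langle y,df\rangle=\sin(h-\theta)(d\theta-dh)$.
The second, with (\ref{df}), gives
$\langle\ga_p(h),df\rangle=\sin(h-\theta)\,d\theta$. Subtracting,
\begin{equation}\label{dh}
\sin(h-\theta)\,dh=\langle\ga_p(h)-y,\,df\rangle .
\end{equation}

(1) The ``if'' part is immediate from (\ref{dh}). Conversely, let $L$ be
critical. The span $V$ of $f(L)$ and $df(T_LB_j)$ has dimension $n-m_j$.
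Hence $\Sigma=S^n\cap(y+V^\perp)$ is a round $m_j$-sphere or a point, and it
contains $y$. For $p\in L$, the formulas above show that $\ga_p(c)-y\perp V$,
that is, $\ga_p(c)\in\Sigma$. Moreover,
$$
\sin\theta\;\ga_p(c)=\sin c\;f(L)-\sin(c-\theta)\,p,
$$
so $p\mapsto\ga_p(c)$ is a similarity on the round $m_j$-sphere $L$.
Its image is therefore all of $\Sigma$, and contains $y$.

(2) Differentiate (\ref{dh}) at $q$, where $dh$ and $\ga_q(h)-y$ both vanish:
$$
\sin(c-\theta)\operatorname{Hess}h\,(X,Y)
=\langle P_cX,df(Y)\rangle=\langle P_cX,P_\theta Y\rangle .
$$
By (\ref{Pt}), this form is diagonal, with eigenvalue
$\sin(\theta_k-c)\sin(\theta_k-\theta)/\sin^2\theta_k$ on $D_k$.
Since $\theta_k$ and $c$ both lie in $(\theta,\theta+\pi)$, the eigenvalue has
the sign of $\theta_k-c$.
\end{proof}

\begin{Lem}\label{lone}
If $y$ is not a focal point of $M$, then $h_j^y$ has only one local minimum
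on $B_j$.
\end{Lem}

\begin{proof}
The point $-y$ is not focal either, so $h=h_j^y$ is smooth on $B_j$.
In Lemma \ref{lcrit} we have $c\ne\theta_k(q)$ for all $k$, so $h$ is a Morse
function. Consider a critical point of index one, with $q$ and $c$ as in that
lemma. Then $\theta_{j+1}(q)<c$, the leaf $L_{j+1}(q)$ is a circle, and the
Hessian is negative on its tangent line at $q$.

Let $r\ne q$ be a point of this circle. Follow $\ga_r$ from time $\theta_j(r)$
to time $\theta_{j+1}(r)=\theta_{j+1}(q)$, and then follow $\ga_q$ until time
$c$. This path joins $f_j(r)$ to $y$, has length $c-\theta_j(r)$, and has a
corner by Remark \ref{rcorner}. Hence $h(r)<c$.

Thus the circle projects to a loop in $B_j$ which stays in $\{h<c\}$ except at
the critical point. There its velocity is a negative direction of the Hessian,
so it has nonzero $x_1$-component in a Morse chart. The loop therefore
connects the halves $x_1>0$ and $x_1<0$ within $\{h<c\}$. As this holds at
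every critical point of index one, Fact \ref{fpass} gives the assertion.
\end{proof}

The inequality we need, a case of \cite[(2.23)]{TTZ}, follows at once.

\begin{Prop}\label{pdist}
For all $p,q\in M$ and $j\in\Z$,
\begin{equation}\label{key}
\theta_{j+1}(q)-\theta_j(p)\le\rho\big(f_j(p),f_{j+1}(q)\big).
\end{equation}
\end{Prop}

\begin{proof}
Let $\theta_j(q)<t<\theta_{j+1}(q)$ and $y=\ga_q(t)$. Then $h_j^y(q)=t$, and
$L_j(q)$ is a local minimum of $h_j^y$ by Lemma \ref{lcrit}. If $y$ is not
focal, this minimum is global by Lemma \ref{lone}, so
$$
t\le\theta_j(p)+\rho\big(f_j(p),\ga_q(t)\big).
$$
By (\ref{Pt}), the map $(q,t)\mapsto\ga_q(t)$ is a local diffeomorphism except
where $t=\theta_k(q)$ for some $k$. Its critical values, the focal points,
form a null set by Sard's theorem. So the inequality holds on a dense subset
of $\{(q,t)\mid\theta_j(q)<t<\theta_{j+1}(q)\}$, hence on all of it.
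Now let $t\to\theta_{j+1}(q)$.
\end{proof}

\section{Closed CMC Dupin}\label{scmc}

The extremal problem and the comparison in this section are those of
\cite[Lemma 3.3 and \S4]{TTZ}. Let
$$
\de=\min\{\theta_{j+1}(x)-\theta_j(x)\mid x\in M,\ 1\le j\le g\}
$$
be the smallest gap between focal times.

\begin{Lem}\label{lchord}
There are $p,q\in M$ and $s\in(0,2\de]$ with $\ga_p(t)=\ga_q(t+s)$ for all $t$.
\end{Lem}

\begin{proof}
Choose $i$ and $x$ with $\theta_{i+1}(x)-\theta_i(x)=\de$. Let $(p,q)$ minimize
$$
W(p,q)=\theta_{i+1}(q)+\rho\big(f_{i+1}(q),f_i(p)\big)-\theta_i(p)
$$
on $M\times M$. The minimum $s$ satisfies $s\le W(x,x)=2\de$. Let $\sigma$ be
a shortest arc from $f_{i+1}(q)$ to $f_i(p)$, of length $\ell\in[0,\pi]$.

For $r\in L_{i+1}(q)$, go from $f_i(r)$ to $f_{i+1}(q)$ along $\ga_r$, then
along $\sigma$, and then from $f_i(p)$ to $f_{i+1}(p)$ along $\ga_p$.
This path has length $\theta_{i+1}(p)-\theta_i(r)+s$. By Remark \ref{rcorner}
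it has a corner for a suitable $r$, and by (\ref{key}) its ends are at least
$\theta_{i+1}(p)-\theta_i(r)$ apart. Hence $s>0$. Since (\ref{key}) also gives
$s\le2\ell$, we have $\ell>0$.

Let $y$ be the midpoint of $\sigma$. The triangle inequality and
$\rho(\,\cdot\,,y)=\pi-\rho(\,\cdot\,,-y)$ yield
$$
s\le W(p',q')\le h_{i+1}^{y}(q')-h_i^{-y}(p')+\pi\qquad(p',q'\in M),
$$
with equality at $(p,q)$. Thus $q$ minimizes $h_{i+1}^y$ and $p$ maximizes
$h_i^{-y}$. As $0<\ell/2<\pi$, Lemma \ref{lcrit} (1) applies to both. After
moving $q$ in $L_{i+1}(q)$ and $p$ in $L_i(p)$, which affects neither $\sigma$
nor $W$, we obtain
$$
\ga_q\big(\theta_{i+1}(q)+\ell/2\big)=y=\ga_p\big(\theta_i(p)-\ell/2\big).
$$
So $\ga_q$ runs along the first half of $\sigma$, and $\ga_p$ along the second
half. They pass through $y$ with the same velocity, and $\ga_q$ does so later
than $\ga_p$ by $\theta_{i+1}(q)+\ell-\theta_i(p)=s$.
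\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Take $p,q,s$ from Lemma \ref{lchord}, and put
$a_j=\theta_{j+1}(q)-\theta_j(p)$. The ray $\ga_q$ passes through $f_j(p)$ at
time $\theta_j(p)+s$ and through $f_{j+1}(q)$ at time $\theta_{j+1}(q)$.
Hence (\ref{key}) gives $a_j\le|a_j-s|$. Since $s>0$, this forces
$a_j\le s/2\le\de$. Consequently
\begin{equation}\label{comp}
\theta_j(p)-\theta_j(q)\ \ge\ \theta_{j+1}(q)-\theta_j(q)-\de\ \ge\ 0,
\qquad j=1,\dots,g.
\end{equation}
The derivative of the cotangent is at most $-1$ on $(0,\pi)$, and the $g$ gaps
at any point add up to $\pi$. Therefore
\begin{equation}\label{osc}
H(q)-H(p)\ \ge\ \sum_{j=1}^g\big(\theta_j(p)-\theta_j(q)\big)\ \ge\ \pi-g\de .
\end{equation}
If $H$ is constant, then $\de\ge\pi/g$, so every gap at every point equals
$\pi/g$. Thus $d\theta_1=\dots=d\theta_g$. By the Dupin condition this
$1$-form vanishes on each $D_j$, and hence on $TM$. All the $\theta_j$ are
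constant, and $M$ is isoparametric.
\end{proof}

\begin{Rem}
In \cite{TTZ}, $H$ may be any function of $\la_1,\dots,\la_g$ that is strictly
increasing in each variable. The proof above covers this too. If such a
function is constant on $M$, then equality holds throughout (\ref{comp}), and
again $g\de=\pi$.
\end{Rem}

\section{Problems}\label{sprob}

Inequality (\ref{osc}) was derived without the CMC condition. So every closed
Dupin hypersurface satisfies $0\le\pi-g\de\le\max H-\min H$.

\begin{Prob}
{\em If $H$ is uniformly close to a given constant, must a closed Dupin
hypersurface be close to an isoparametric one?}
\end{Prob}

Closedness cannot be dropped from Theorem \ref{tmain}. If $T\subset S^3$ is
the minimal Clifford torus, then
$\{(\sin u\;z,\cos u)\mid z\in T,\ 0<u<\pi\}\subset S^4$ is a minimal Dupin
hypersurface with principal curvatures $0,\pm1/\sin u$.

\begin{Prob}
{\em Which non-closed CMC Dupin hypersurfaces of $S^n$ fail to be
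isoparametric?}
\end{Prob}

\end{document}
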